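\documentclass{amsart}
\usepackage{amssymb}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\im}{im}
\newcommand{\Indk}{\mathsf{Ind}^a_{\kappa}}
\newcommand{\Prok}{\mathsf{Pro}^a_{\kappa}}
\newcommand{\elTatek}{\mathsf{Tate}^{el}_{\kappa}}
\newcommand{\lex}{\mathsf{Lex}}
\newcommand{\Gr}{\mathit{Gr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Pc}{\mathcal{P}}

\begin{document}
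\title{A Short Proof that Sato Grassmannians are Directed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    Braunling, Groechenig and Wolfson proved that the lattices of an elementary Tate object over an idempotent complete exact category form a directed and co-directed poset. We deduce this theorem, in its full generality, from one short exact sequence attached to a chain of four sub-objects. The only result we quote is the Gabriel--Quillen embedding theorem.

    An appendix gives a direct construction of the exact structures which the statement presupposes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In their work on soliton equations, Sato and Sato \cite{SaS} were led to an infinite-dimensional Grassmannian. In one of its forms, its points are the \emph{lattices} of $k((t))$, the sub-spaces which lie between $t^nk[[t]]$ and $t^{-n}k[[t]]$ for some $n$. Relative dimensions and relative determinants are defined by comparing two lattices with a third, and over a field their sum or their intersection will serve.

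Lattices still make sense when finite-dimensional vector spaces are replaced by an exact category $\Cc$, and $k((t))$ by an \emph{elementary Tate object} $V$ in $\Cc$. Ordered by admissible inclusions, they form the \emph{Sato Grassmannian} $\Gr(V)$. Sums and intersections of lattices need no longer be lattices. The main theorem of Braunling, Groechenig and Wolfson \cite[Theorem 6.7]{BGW} supplies a substitute.

\begin{theorem}[\ref{thm:main}]
    If $\Cc$ is idempotent complete, then $\Gr(V)$ is directed and co-directed for every elementary Tate object $V$ in $\Cc$.
\end{theorem}

The purpose of this note is to give a short proof.

\subsubsection*{Chains of Four Lattices}
It is easy to find a lattice which contains two given ones, or is contained in both. The difficulty is to show that an inclusion of lattices $L\subset L'$ is \emph{admissible}. Our approach is to extend it in both directions, to a chain
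\begin{equation*}
    N\subset L\subset L'\subset M
\end{equation*}
with $L'/N$ and $M/L$ in $\Cc$. Such a chain exists because $L'$ is a Pro-object and $V/L$ is an Ind-object. In an ambient abelian category, there is an exact sequence
\begin{equation*}
    0\to L'/N\to M/N\oplus L'/L\to M/L\to 0.
\end{equation*}
Its middle term lies in $\Cc$ because its outer terms do. Idempotent completeness then puts $L'/L$ in $\Cc$, so the inclusion is admissible.

\subsubsection*{History}
Tate objects in exact categories originate with Beilinson \cite{Bei}, and Previdi \cite{Pre} studied their Grassmannians under additional hypotheses on $\Cc$. For Tate modules over a ring, Drinfeld \cite[Section 3.5.2]{Dri} records that nested co-projective lattices have a finitely generated projective quotient.

The only earlier proof of the theorem known to us is the one in \cite{BGW}, where admissibility is Lemma 6.9. That argument forms $L'/L$ in the idempotent completion of the category of elementary Tate objects, as a summand of the pushout $V\cup_LL'$. It then shows that $L'/L$ is a retract of a Pro-object, that it is a retract of an Ind-object, and that an object with both properties belongs to $\Cc$. These steps rest on the filtering properties of Pro- and Ind-objects among Tate objects \cite[Propositions 5.6 and 5.8]{BGW}, and through them on the straightening of exact sequences and on B\"uhler's analysis of s-filtering sub-categories \cite[Propositions 3.12 and A.2]{BGW}. Co-directedness calls for the same argument a second time. The later account in \cite[Section 2]{BGWrel} refers back to Lemma 6.9 for admissibility. Hennion \cite{Hen} proved an analogue for stable $\infty$-categories, where maps of lattices are subject to no admissibility condition.

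Two of our ingredients come from this earlier work. The constructions of $M$ and $N$ are those of \cite[Theorem 6.7 and Proposition 5.8]{BGW}; see also \cite[Proposition 2.7]{BGWrel}. Splitting a cokernel off a pushout is the opening move of \cite[Lemma 6.9]{BGW}, and a similar pushout occurs in Keller's proof of Quillen's ``obscure axiom'' (see \cite[Proposition 2.16]{Buh}). Indeed, our sequence is of the standard Mayer--Vietoris type, and its middle term is the pushout $M/N\cup_{L/N}L'/N$. Our contribution is to cut $V$ down to $M/N$ \emph{before} taking the pushout. The pushout then lies in $\Cc$ itself, and all the other steps listed above become unnecessary.

\subsubsection*{How to Read this Paper}
Section \ref{sec:prel} recalls the definitions of \cite{BGW} and expresses them in terms of sub-objects in an abelian category. The proof is in Section \ref{sec:gr}.

The exact structures on Ind-, Pro- and Tate objects are needed just to state the theorem. Appendix \ref{sec:ext} verifies that they exist, so that we depend on no result of \cite{BGW}. A reader who accepts that the statement makes sense may skip it.

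\section{Preliminaries}\label{sec:prel}
Our conventions for exact categories are those of \cite{Buh}. Sub-categories are full and closed under isomorphism, and directed posets are non-empty. A \emph{directed family} of sub-objects $(F_i)_{i\in I}$ is indexed by a directed poset, with $F_i\subset F_j$ for $i\le j$; its \emph{size} is $|I|$. We fix an infinite cardinal $\kappa$, and we take presheaves in a universe for which the category at hand is small. To treat Tate objects without a cardinality bound, delete $\kappa$ throughout.

\subsection{Left Exact Presheaves}
For an exact category $\Dc$, let $\lex(\Dc)$ be the category of left exact additive functors from $\Dc^{\op}$ to abelian groups. These are the additive sheaves for the topology in which the covers are the admissible epics. We use the embedding theorem in the following form; see \cite[Appendix A]{ThT} or \cite[Appendix A]{Buh}.

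\begin{theorem}[Gabriel--Quillen]\label{thm:gq}\mbox{}
    \begin{enumerate}
        \item The category $\lex(\Dc)$ is abelian and has exact directed colimits.
        \item The Yoneda embedding identifies $\Dc$ with a sub-category of $\lex(\Dc)$ closed under extensions. A sequence in $\Dc$ is exact if and only if it is short exact in $\lex(\Dc)$.
        \item If $F\to Z$ is epic in $\lex(\Dc)$ and $Z\in\Dc$, then some admissible epic $B\onto Z$ of $\Dc$ lifts to $F$.
    \end{enumerate}
\end{theorem}

Part (3) is needed only in the appendix. Directed colimits of abelian groups are exact, so directed colimits in $\lex(\Dc)$ are computed objectwise. By the Yoneda lemma, we have the following.
\begin{itemize}
    \item[(I)] A map from an object of $\Dc$ to a directed union $\bigcup_iF_i$ in $\lex(\Dc)$ factors through some $F_i$.
\end{itemize}

\subsection{Admissible Ind- and Pro-Objects}
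The category $\Indk(\Dc)\subset\lex(\Dc)$ of \emph{admissible Ind-objects} consists of the colimits of diagrams of admissible monics in $\Dc$, indexed by directed posets of cardinality at most $\kappa$. By Theorem \ref{thm:gq}, these are the unions $X=\bigcup_iX_i$ of directed families of size at most $\kappa$ in which all $X_i$, and all $X_j/X_i$ for $i\le j$, lie in $\Dc$. A sequence in $\Indk(\Dc)$ is exact if it is short exact in $\lex(\Dc)$. The quotient $X/X_i=\bigcup_{j\ge i}X_j/X_i$ is again an admissible Ind-object. Thus, by (I), a map from an object of $\Dc$ to $X$ factors through an admissible monic $X_i\into X$ with $X_i\in\Dc$.

Now fix an exact category $\Cc$, and write
\begin{equation*}
    \Pc:=\Prok(\Cc)=\Indk(\Cc^{\op})^{\op},\qquad \Ac:=\lex(\Pc).
\end{equation*}
The objects of $\Pc$ are the \emph{admissible Pro-objects}. Theorem \ref{thm:gq}(2), applied to $\Cc^{\op}$ and to $\Pc$, shows that each of the inclusions $\Cc\subset\Pc\subset\Ac$ preserves and reflects exact sequences and is closed under extensions. Hence \emph{both $\Cc$ and $\Pc$ are closed under extensions in $\Ac$}.

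Until the appendix, all sub-objects, quotients and unions are taken in the abelian category $\Ac$. In particular, the symbol $\subset$ carries no claim of admissibility.

\begin{definition}
    Write $A\preceq B$ if $A\subset B$ and $B/A\in\Cc$.
\end{definition}

This relation is transitive, since $\Cc$ is closed under extensions. The dual of the factorization above reads as follows.
\begin{itemize}
    \item[(P)] A map from $L\in\Pc$ to an object of $\Cc$ vanishes on some $N\preceq L$ with $N\in\Pc$.
\end{itemize}

\subsection{Elementary Tate Objects}
\begin{definition}
    An \emph{elementary Tate diagram} for $V\in\Ac$ is a directed family $(V_i)_{i\in I}$ of size at most $\kappa$, with union $V$, such that $V_i\in\Pc$ and $V_i\preceq V_j$ for all $i\le j$. The objects which admit such a diagram are the \emph{elementary Tate objects}. They form a sub-category $\elTatek(\Cc)\subset\Indk(\Pc)$, in which a sequence is exact if it is short exact in $\Ac$.
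\end{definition}

This is \cite[Definitions 5.2 and 5.3]{BGW}, with the terms of a diagram viewed as sub-objects of its colimit. The category $\elTatek(\Cc)$ contains $\Pc$. It also contains $\Indk(\Cc)$, embedded as the objects which admit a diagram with all $V_i\in\Cc$.

\section{Sato Grassmannians}\label{sec:gr}
\begin{definition}[{\cite[Definitions 6.1 and 6.3]{BGW}}]
    A \emph{lattice} of $V\in\elTatek(\Cc)$ is a sub-object $L\subset V$ with $L\in\Pc$ and $V/L\in\Indk(\Cc)$. The \emph{Sato Grassmannian} $\Gr(V)$ is the set of lattices, with $L\le L'$ when $L\subset L'$ and this inclusion is an admissible monic in $\elTatek(\Cc)$.
\end{definition}

The condition on $V/L$ makes $L\into V$ an admissible monic, as is required in \cite{BGW}. Sub-objects of $V/L$ correspond to sub-objects of $V$ containing $L$, and $\Pc$ is closed under extensions. The definition of a lattice can therefore be restated as follows.
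\begin{itemize}
    \item[(L)] A sub-object $L\subset V$ is a lattice if and only if $L\in\Pc$ and there is an elementary Tate diagram $(V_i)$ for $V$ with $L\preceq V_i$ for all $i$.
\end{itemize}
In particular, each term $V_i$ of an elementary Tate diagram is a lattice, as the diagram $(V_j)_{j\ge i}$ shows. So $\Gr(V)$ is non-empty.

\begin{theorem}\label{thm:main}
    Let $V\in\elTatek(\Cc)$, where $\Cc$ is an idempotent complete exact category.
    \begin{enumerate}
        \item If $L\subset L'$ are lattices of $V$, then $L'/L\in\Cc$, and so $L\le L'$.
        \item The poset $\Gr(V)$ is directed and co-directed.
    \end{enumerate}
\end{theorem}

The hypothesis on $\Cc$ enters only through the next lemma.

\begin{lemma}[Four Sub-Objects]\label{lemma:four}
    Suppose that $\Cc$ is idempotent complete, and let $N\subset L\subset L'\subset M$ be a chain in $\Ac$. If $N\preceq L'$ and $L\preceq M$, then $L\preceq L'$.
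\end{lemma}

\begin{remark}
    The lemma is a partial two-out-of-six property, in the terminology of \cite{DHKS}. Weak idempotent completeness is not enough for it: take $\Cc$ to be the even-dimensional vector spaces over $k$, and consider $0\subset k\subset k^2\subset k^3$.
\end{remark}

\begin{proof}[Proof of Lemma \ref{lemma:four}]
    The pre-image of $L'/L$ under the epic $M/N\to M/L$ is $L'/N$. In other words, the sequence
    \begin{equation*}
        0\longrightarrow L'/N\xrightarrow{\ x\mapsto(x,x)\ }M/N\oplus L'/L\xrightarrow{\ (m,y)\mapsto m-y\ }M/L\longrightarrow 0
    \end{equation*}
    is exact in $\Ac$. Its outer terms lie in $\Cc$, hence so does its middle term. The projection of the middle term onto its second summand is thus an idempotent in $\Cc$. It splits in $\Cc$, and splittings of an idempotent are unique up to isomorphism, so $L'/L\in\Cc$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
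    Let $L$ and $L'$ be any two lattices. We first find lattices $N$ and $M$ such that
    \begin{equation}\label{eq:bounds}
        N\subset L\preceq M\qquad\text{and}\qquad N\preceq L'\subset M.
    \end{equation}
    By (L), there is an elementary Tate diagram $(V_i)$ for $V$ with $L\preceq V_i$ for all $i$. By (I), some term $M:=V_i$ contains $L'$, and we saw above that $M$ is a lattice. By (P), the map $L'\to M/L$ vanishes on some $N\preceq L'$ with $N\in\Pc$. This vanishing says that $N\subset L$. Since $\preceq$ is transitive, a diagram which verifies (L) for $L'$ also verifies it for $N$. So $N$ is a lattice, and \eqref{eq:bounds} holds.

    (1) If $L\subset L'$, then Lemma \ref{lemma:four} applies to the chain $N\subset L\subset L'\subset M$ and gives $L'/L\in\Cc$. The short exact sequence $L\into L'\onto L'/L$ then has all of its terms in $\Pc\subset\elTatek(\Cc)$, so $L\le L'$.

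    (2) For arbitrary $L$ and $L'$, the four inclusions in \eqref{eq:bounds} are inclusions of lattices. By (1), we have $N\le L\le M$ and $N\le L'\le M$.
\end{proof}

\appendix
\section{Closure under Extensions}\label{sec:ext}
A sub-category of an abelian category which contains $0$ and is closed under extensions inherits an exact structure. The proposition below therefore provides the exact structures of Section \ref{sec:prel}. The case $\Bc=\Dc$ gives the one on $\Indk(\Dc)$, and hence the one on $\Pc$. The case $(\Dc,\Bc)=(\Pc,\Cc)$ then gives the one on $\elTatek(\Cc)$.

The statement is known; see \cite[Theorems 3.7 and 5.4]{BGW} and \cite[Section 3]{BGWrel}, and see \cite[Appendix B]{Kel} for countable Ind-objects. We keep the lifting step of those proofs, which goes back to Keller, but we work with sub-objects instead of straightening diagrams.

\begin{proposition}
    Let $\Dc$ be an exact category, and let $\Bc\subset\Dc$ contain $0$ and be closed under extensions. Let $\Ec\subset\lex(\Dc)$ consist of the unions of directed families $(F_i)$ of size at most $\kappa$ with $F_i\in\Dc$ and $F_j/F_i\in\Bc$ for all $i\le j$. Then $\Ec$ is closed under extensions in $\lex(\Dc)$.
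\end{proposition}
\begin{proof}
    Let $0\to X\to F\xrightarrow{p}Z\to0$ be exact in $\lex(\Dc)$, with $X=\bigcup_{i\in I}X_i$ and $Z=\bigcup_{j\in J}Z_j$ as in the definition of $\Ec$. Let $S$ be the set of triples $(Y,i,j)$ with
    \begin{equation*}
        Y\subset F,\qquad Y\cap X=X_i,\qquad p(Y)=Z_j,
    \end{equation*}
    ordered componentwise. Each such $Y$ is an extension of $Z_j$ by $X_i$, so it lies in $\Dc$. If $(Y,i,j)\le(Y',i',j')$, then $Y'/Y$ is an extension of $Z_{j'}/Z_j$ by $X_{i'}/X_i$, so it lies in $\Bc$.

    We claim that for every $(i_0,j_0)\in I\times J$ and every map $u\colon A\to F$ with $A\in\Dc$, there is a triple $(Y,i,j)\in S$ with $(i,j)\ge(i_0,j_0)$ and $\im u\subset Y$. By (I), choose $j\ge j_0$ with $\im(pu)\subset Z_j$. Theorem \ref{thm:gq}(3), applied to $p^{-1}(Z_j)\to Z_j$, gives a map $v\colon B\to F$ such that $pv$ is an admissible epic $B\onto Z_j$ of $\Dc$. Put $w:=(u,v)\colon A\oplus B\to F$. The kernel $K$ of $pw$ is an extension of $A$ by $\ker(pv)$, so $K\in\Dc$. By (I) again,
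    \begin{equation*}
        (\im w)\cap X=w(K)\subset X_i
    \end{equation*}
    for some $i\ge i_0$. Set $Y:=X_i+\im w$. Then $p(Y)=Z_j$, and $Y\cap X=X_i$ by the modular law. This proves the claim.

    Applied to the maps $Y\oplus Y'\to F$, the claim shows that any two elements of $S$ have an upper bound. Applied to $A=0$, it lets us choose a triple above each $(i_0,j_0)\in I\times J$. Start from these triples, adjoin an upper bound for each pair, and repeat countably many times. The result is a directed subset of $S$ of cardinality at most $\kappa$. The union of the corresponding sub-objects $Y$ contains $X$ and maps onto $Z$, so it equals $F$. Hence $F\in\Ec$.
\end{proof}

\begin{remark}
    Every elementary Tate object $V$ is an extension of $V/V_i\in\Indk(\Cc)$ by $V_i\in\Prok(\Cc)$. The proposition thus also recovers \cite[Theorem 5.4]{BGW}, which identifies $\elTatek(\Cc)$ with the closure of these two sub-categories under extensions in $\Indk(\Prok(\Cc))$.
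\end{remark}

\end{document}
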